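\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.75cm,top=1.5cm,right=1.75cm,bottom=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathcal A}
\begin{document}
\begin{center}
\Large{\bf Heckmann--Sch\"ucking universe and six supernova Hubble diagrams}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we show that the supernova Hubble diagrams along six generic lines of sight determine the whole metric of a Heckmann--Sch\"ucking (Bianchi type I) universe over the observed period. No field equation, equation of state or parametrization of the shear is used, and the shear may be large or have rotating axes. We require a smooth metric, expansion in every direction and a deceleration parameter $q>-3/2$. Five of the six diagrams are not enough. The inversion is singular at certain redshifts, near $z=1$ for $\Lambda$-CDM, and we prove that the metric is still determined beyond them. For metrics with enough bounded derivatives, a magnitude error $\epsilon$ changes the density parameters by $O(\epsilon^\theta)$, where $\theta<1$ is arbitrary; $\theta=1$ is impossible in general. For dust and $\Lambda$ we also give the magnitude--redshift relation to second order in the shear. The stiff-fluid formula used in earlier fits is found to be incorrect at order $\Omega_\sigma$, even after averaging over the sky.
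\end{abstract}

\section{Introduction}
Type Ia supernovae (SN Ia) revealed the acceleration of the universe [1,2], and compilations such as Union 2.1 [3] made their Hubble diagram a standard measure of the density parameters. The apparent magnitude $m$, absolute magnitude $M$ and luminosity distance $D_L$ are related by
\begin{equation}
m-M=5\log_{10}(D_L/\mathrm{Mpc})+25 .
\end{equation}
We put $c=1$. In a flat FLRW universe
\begin{equation}\label{flrw}
\frac1{H(z)}=\frac{d}{dz}\,\frac{D_L(z)}{1+z},
\end{equation}
so one diagram fixes the metric without any field equation [4,5].

Goswami, Dewangan and Yadav [6] carried the supernova fit over to the anisotropic Heckmann--Sch\"ucking space-time [7]. They treated the shear as a stiff fluid and used
\begin{equation}\label{stiff}
D_{\rm st}(z)=\frac{1+z}{H_0}\int_0^z\frac{dz'}{\sqrt{(\Omega_m)_0(1+z')^3+(\Omega_\sigma)_0(1+z')^6+(\Omega_\Lambda)_0}} .
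\end{equation}
Fixing $(\Omega_\sigma)_0=0.0002$, they obtained $(\Omega_m)_0=0.2940$ and $(\Omega_\Lambda)_0=0.7058$. Akarsu et al.\ [8] left $(\Omega_\sigma)_0$ free in the same type of formula and found $(\Omega_\sigma)_0<7.4\times10^{-4}$ from $H(z)$ and Pantheon data. Early-universe limits are far stronger [8,9], but they assume that no late anisotropic stress sustains the shear.

The true distance depends on direction. Saunders [10] found it as a function of emission time, and Fleury, Pitrou and Uzan [11] found the full Jacobi matrix. Sch\"ucker, Tilquin and Valent [12] fitted the dust model to first order in the shear. The authors of ref.\ [13] studied the bias and dispersion of the diagram in an axisymmetric model. Recently, Tedesco [14] has given the weak-shear quadrupole through relative order $z^2$, and Battye and Moss [15] have fitted an axisymmetric stress in five time bins. These works compute distances from a prescribed model or fit finitely many parameters. In the inverse direction, the Kristian--Sachs series [16] concerns derivatives at the observer, and the programme of ref.\ [17] uses further observables and the field equations. We know of no earlier counterpart of (\ref{flrw}) for Bianchi type I.

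Let $T=t_0-t$ be the look-back time, and let a dot denote $d/dT$. We consider
\begin{equation}
ds^2=dT^2-g_{ij}(T)\,dx^idx^j,\qquad \Gamma=g^{-1},\qquad \Gamma(0)=I .
\end{equation}
The matrix $g$ need not be diagonal. Sources and observer are comoving. The expansion matrix and the usual scalars are
\begin{equation}\label{kin}
\Theta=\tfrac12\Gamma^{-1/2}\dot\Gamma\,\Gamma^{-1/2},\quad a=(\det\Gamma)^{-1/6},\quad H=\tfrac13\tr\Theta,\quad q=\frac{\dot H}{H^2}-1,\quad \Omega_\sigma=\frac{\tr(\Theta-HI)^2}{6H^2}.
\end{equation}
By a \emph{history} we mean a $C^\infty$ positive definite $\Gamma$ on an interval $[0,T_*]$, with $\Gamma(0)=I$ and $\Theta$ positive definite. The last condition says that all directions expand. In general relativity the null energy condition gives $q\ge-1$, which is stronger than the condition $q>-3/2$ used below.

We recall Saunders' formula in a convenient form. The covariant spatial momentum of a photon is conserved. Hence the ray seen in the unit direction $n$ has redshift and position
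\begin{equation}
1+z=\omega(T,n)=(n^{\sf T}\Gamma n)^{1/2},\qquad \mathbf x(T,n)=\int_0^T\omega^{-1}\Gamma n\,dT' .
\end{equation}
Its local direction is $d=\Gamma^{1/2}n/\omega$, and $\dot\omega/\omega=\Theta(d,d)>0$. We write $\Theta_d$ for $\Theta(d,d)$. The derivative of $\mathbf x$ with respect to $n$ is the following operator on the plane $n^\perp$:
\begin{equation}\label{J}
J(T,n)=\int_0^TN\,dT',\qquad N=\frac{\Gamma}{\omega}-\frac{\Gamma nn^{\sf T}\Gamma}{\omega^3}=\bigl(\omega\,g|_{n^\perp}\bigr)^{-1}.
\end{equation}
The last equality follows from $Nn=0$ and $Ng\xi=\xi/\omega$ for $\xi\perp n$. Thus $J$ is positive definite for $T>0$. The wave front has conormal $n$, so its proper area is $a^3\omega$ times its coordinate area. This gives the area distance $D_A^2=a^3\omega\det J$. With $D_L=\omega^2D_A$ we obtain
\begin{equation}\label{DL}
D_L^2=a^3\omega^5\det J .
\end{equation}

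The aim of the present work is to invert (\ref{DL}) exactly. Section 2 proves that six diagrams determine $\Gamma$ and estimates the error. Section 3 treats the physical parameters of the dust model and corrects (\ref{stiff}). The results are collected in section 4.

\section{Estimation of the metric from six SN Ia Hubble diagrams}
A tilde marks the quantities of a second history. ``Almost every'' refers to Lebesgue measure on $(S^2)^6$, so the six directions may be taken in any open patch of sky.

\begin{theorem}
Let $\Gamma$ be a history on $[0,T_*]$ with $q>-3/2$. For almost every choice of directions $n_1,\dots,n_6$ the following statements hold.
\begin{enumerate}
\item[(a)] If a history $\tilde\Gamma$ has the same six functions $m(z,n_j)$, at all redshifts where both are defined, then $\tilde\Gamma=\Gamma$ on their common time interval.
\item[(b)] For every $0<\theta<1$ there is an integer $k$ with the following property. Let $\tilde\Gamma$ be a history on $[0,T_*]$ with $\|\tilde\Gamma\|_{C^k}\le R$, and suppose that $|\tilde m(z,n_j)-m(z,n_j)|\le\epsilon$ wherever both are defined. Then
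\[
\|\tilde\Gamma-\Gamma\|_{C^2[0,T_*]}\le C\epsilon^\theta ,
\]
where $C$ depends only on $\Gamma$, the directions, $\theta$ and $R$.
\item[(c)] For all but finitely many $T'\in(0,T_*]$, no five of the six diagrams determine $\Gamma$ on $[0,T']$.
\item[(d)] If the linear map $\A(T)$ defined below is singular at some $T\in(0,T_*)$, then (b) is false for $\theta=1$, whatever the value of $k$.
\end{enumerate}
\end{theorem}

Both histories are given the same $M$. Changing $M$ is equivalent to rescaling $T$, so uncalibrated supernovae determine the history up to the unit of time.

\subsection{Equations for the metric}
From the observed diagram in the direction $n$ we form
\begin{equation}
F_n(\omega)=\frac{D_L(\omega-1,n)}{\omega^{5/2}},\qquad \Psi_n(Y)=F_n\bigl(\sqrt{n^{\sf T}Yn}\,\bigr)(\det Y)^{1/4},
\end{equation}
where $Y$ is a positive symmetric matrix. Equation (\ref{DL}) reads
\begin{equation}\label{main}
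\Psi_n(\Gamma(T))=r(T,n),\qquad r=\sqrt{\det J}.
\end{equation}
Since $r=T\sqrt{\det(J/T)}$, the function $F_n$ is smooth up to $\omega=1$. We extend $\Gamma$ smoothly a little beyond $T_*$, keeping $\Theta>0$ and $q>-3/2$, and we extend $F_n$ smoothly a little below $\omega=1$.

Put $\Psi=(\Psi_{n_1},\dots,\Psi_{n_6})$, $J_j=J(T,n_j)$ and $r_j=r(T,n_j)$. Wherever $\Psi$ is locally invertible, (\ref{J}) and (\ref{main}) form a closed system of ordinary differential equations, built from the data alone:
\begin{equation}\label{ode}
\dot J_j=N(\Gamma,n_j),\qquad \Gamma=\Psi^{-1}(r_1,\dots,r_6).
\end{equation}
Write a variation of $Y$ at $\Gamma(T)$ as $2\Gamma^{1/2}h\Gamma^{1/2}$, with $h$ symmetric, and let $\A(T)h$ be the resulting variation of $\Psi$. Then $\delta\ln\omega=h(d,d)$ and $\delta\ln\det Y=2\tr h$. For $T>0$ this gives
\begin{equation}\label{Phi}
(\A(T)h)_j=\tfrac12r_j\,\Phi(T,h,n_j),\qquad \Phi(T,h,n)=\kappa(T,n)\,h(d,d)+\tr h .
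\end{equation}
Differentiating (\ref{main}) in $T$, we find
\begin{equation}\label{kappa}
\kappa=2\frac{d\ln F_n}{d\ln\omega}=\frac{\mu-3H}{\Theta_d},\qquad \mu=\tr(J^{-1}N)>0 .
\end{equation}
At $T=0$ we have $(\A(0)h)_j=h(n_j,n_j)/\Theta(n_j,n_j)$. All these functions are smooth in $T$ and real-analytic in $n$, and $n\mapsto d$ is a diffeomorphism of the sphere.

We call $T>0$ a \emph{blind time} if $\kappa(T,n)=0$ for all $n$. At such a time the left side of (\ref{main}) is insensitive to every trace-free $h$, in every direction. This occurs in the standard model. In flat FLRW,
\begin{equation}\label{kflrw}
\kappa=\frac{2(1+z)}{H\chi}-3,\qquad \chi=\int_0^z\frac{dz'}{H}.
\end{equation}
For $\Lambda$-CDM with $(\Omega_m)_0=0.3$, at $z=1$ we have $H=1.761H_0$ and $\chi=0.771/H_0$, so $\kappa\simeq-0.05$. There is therefore a blind time just below $z=1$, inside the range fitted in ref.\ [6]. A comparable critical point is known in the inverse problem for Lema\^{\i}tre--Tolman--Bondi models, at the maximum of $D_A$ [18,19]. Here it lies at the maximum of $D_L/(1+z)^{5/2}$.

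\subsection{Singular times}
\begin{lemma}\label{l1}
If $T>0$ is not blind and $h\ne0$, then $\Phi(T,h,\cdot)$ does not vanish identically.
\end{lemma}
\begin{proof}
Suppose that it does. If $\tr h=0$, the product of the analytic functions $\kappa$ and $h(d,d)$ is zero. One of them then vanishes identically, which is excluded.

If $\tr h\ne0$, rescale $h$ so that $\tr h=3H$. The form $h-\Theta$ is trace-free, so $h(d,d)=\Theta_d$ for some $d$. In that direction (\ref{Phi}) and (\ref{kappa}) give $\Phi=\mu>0$, a contradiction.
\end{proof}

\begin{lemma}\label{l2}
At a blind time $\dot\kappa<0$ in some direction. There are finitely many blind times in $(0,T_*]$.
\end{lemma}
\begin{proof}
Let $H_1\ge H_2\ge H_3>0$ be the eigenvalues of $\Theta$ at the blind time. Choose $n$ so that $d$ is an eigenvector for $H_1$. Take a basis of $n^\perp$ that is orthonormal for $g$ at this time; $\Gamma^{-1/2}$ maps it to an orthonormal basis of $d^\perp$. From (\ref{J}) and $\dot g=-2\Gamma^{-1/2}\Theta\Gamma^{-1/2}$ we get, in this basis,
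\[
N=\omega^{-1}I,\qquad \dot N=\omega^{-1}(2\Theta_\perp-H_1I),
\]
where $\Theta_\perp$ is the restriction of $\Theta$ to $d^\perp$. Put $X=J^{-1}/\omega$. Then $\tr X=\mu=3H$, and
\[
\dot\mu=\tr\bigl[X(2\Theta_\perp-H_1I)\bigr]-\tr X^2 .
\]
Denote trace-free parts by a hat. Since $\tr\Theta_\perp=3H-H_1$, completing the square gives
\[
\dot\mu=\tfrac92H^2-6HH_1+2\tr(\hat X\hat\Theta_\perp)-\tr\hat X^2\le-\tfrac32H^2-6H(H_1-H)+\tfrac12(H_2-H_3)^2 .
\]
Now $H_2-H_3\le\frac32H$ and $H_2-H_3\le3(H_1-H)$. The last term is thus at most $\frac94H(H_1-H)$, and $\dot\mu\le-\frac32H^2$. Using $\dot H=(1+q)H^2$, we obtain
\begin{equation}
H_1\dot\kappa=\dot\mu-3\dot H\le-3H^2\bigl(q+\tfrac32\bigr)<0 .
\end{equation}
Blind times are therefore isolated. They form a closed set, and none is near $0$, where $\mu\sim2/T$.
\end{proof}

The next step is a count of generic measurements, in the spirit of Sontag's result on identifying parameters [20]. It uses Sard's theorem: the critical values of a smooth map have measure zero [21].

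\begin{lemma}\label{l3}
For almost every choice of the six directions, $\A(0)$ is invertible, $\A(T)$ is singular at only finitely many times in $[0,T_*]$, and near each such time $T_i$
\begin{equation}\label{simple}
\|\A(T)^{-1}\|\le C/|T-T_i| .
\end{equation}
\end{lemma}
\begin{proof}
A six-dimensional space of analytic functions on $S^2$ is mapped isomorphically to $\mathbb R^6$ by evaluation at almost any six points. Indeed, the determinant is an analytic function on $(S^2)^6$ that is not identically zero. Applied to quadratic forms, this fact makes $\A(0)$ invertible.

\emph{Blind times.} Let $T_i$ be blind. Consider the linear map which sends a trace-free matrix $\hat h$ and a number $\xi$ to the function $\dot\kappa\,\hat h(d,d)+\xi$ at time $T_i$. If this function is zero, then $\xi=0$, because $\hat h(d,d)$ vanishes somewhere. Lemma \ref{l2} and analyticity then give $\hat h=0$. The map is thus injective, and it stays injective after evaluation at almost any six points. Moreover,
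\[
\Phi(T_i+t,h,n)=t\dot\kappa\,\hat h(d,d)+\tr h+O(|t|)\bigl(|t||\hat h|+|\tr h|\bigr).
\]
For small $t$, therefore, $|\A(T_i+t)h|$ is bounded below by a positive multiple of $|t||\hat h|+|\tr h|$. This proves (\ref{simple}) at the blind times.

\emph{Other times.} Let $\mathcal P$ be the six-dimensional manifold of pairs $p=(T,h)$ with $|h|=1$ and $T>0$ a time of the extended interval that is not blind. Put
\[
\mathcal Z=\{(p,n_1,\dots,n_6):\ \Phi(p,n_j)=0\ \text{for all }j\}.
\]
The gradient of $\Phi$ in $h$ is $\kappa\,dd^{\sf T}+I\neq0$. At a zero of $\Phi$ it is orthogonal to $h$, hence tangent to the sphere $|h|=1$. So $\{\Phi=0\}$ is a smooth hypersurface of $\mathcal P\times S^2$. Apply Sard's theorem to its projection on $\mathcal P$. It shows that, for $p$ outside a null set $\mathcal B$, every zero of $\Phi(p,\cdot)$ has $\nabla_n\Phi\ne0$.

By Lemma \ref{l1} and analyticity, every zero of $\Phi(p,\cdot)$ has finite order. In a local chart it therefore satisfies $\partial_n^\alpha\Phi=0$ and $\nabla_n\partial_n^\alpha\Phi\ne0$ for some multi-index $\alpha$. Imposing one such condition on each $n_j$, we cover $\mathcal Z$ by countably many smooth manifolds of dimension $6+12-6=12$. Each of them projects submersively to $\mathcal P$, so its part above $\mathcal B$ is a null subset of it. The image of that part in the twelve-dimensional space $(S^2)^6$ is also null. We discard these choices of directions.

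The remaining points of $\mathcal Z$ lie in the twelve-dimensional manifold on which $\Phi(p,n_j)=0$ and $\nabla_n\Phi(p,n_j)\ne0$ for all $j$. We also discard the critical values of its projection to $(S^2)^6$, a null set by Sard's theorem. At a regular point this projection is a local diffeomorphism, so no non-zero tangent vector has the form $(\delta p,0)$. This means that the derivative of $p\mapsto(\Phi(p,n_j))_j$ is injective at each zero.

Consequently, if $\A(T_i)h_0=0$ with $|h_0|=1$, the map
\[
(\xi,h^\perp)\longmapsto \xi\dot\A(T_i)h_0+\A(T_i)h^\perp,\qquad \xi\in\mathbb R,\quad h^\perp\perp h_0,
\]
is injective. For $h=\xi h_0+h^\perp$ we have
\[
\A(T_i+t)h=t\xi\dot\A(T_i)h_0+\A(T_i)h^\perp+O(|t|)\bigl(|t\xi|+|h^\perp|\bigr),
\]
and (\ref{simple}) follows again. All singular times are thus isolated, and compactness makes their number finite.
\end{proof}

\subsection{Uniqueness and error of the estimate}
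Fix directions as in Lemma \ref{l3}. Let $\mathcal S$ consist of the singular times and $T_*$, let $\ell$ be its number of points, and put $\lambda(T)=\operatorname{dist}(T,\mathcal S)$. Then $\|\A(T)^{-1}\|\le C/\lambda(T)$.

\begin{proof}[Proof of (b)]
It is enough to treat small $\epsilon>0$, since larger values are covered by increasing the constant. Define
\[
\eta(T)=|\tilde\Gamma(T)-\Gamma(T)|,\qquad W(T)=\epsilon+\int_0^T\eta\,dT' .
\]
We first show that there are $c_0,C_0>0$, \emph{independent of $k$ and $R$}, such that
\begin{equation}\label{basic}
\eta\le c_0\ \text{on }[0,T]\quad\text{and}\quad \eta(T)\le c_0\lambda(T)\qquad\Longrightarrow\qquad \lambda(T)\eta(T)\le C_0W(T).
\end{equation}
For small $c_0$, the bound $\eta(T)\le c_0(T_*-T)$ gives $1\le\tilde\omega(T,n_j)\le\omega(T_*,n_j)$. Both diagrams are then defined at this redshift, and (\ref{main}) for the second history gives
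\[
\Psi_{n_j}(\tilde\Gamma(T))=\tilde r_j(T)\,(1+O(\epsilon)).
\]
The matrices $J_j/T$ and $\tilde J_j/T$ lie in a fixed compact convex set of positive matrices. There $\sqrt{\det}$ is Lipschitz, and it is homogeneous of degree one. Hence
\[
|\tilde r_j-r_j|\le C|\tilde J_j-J_j|\le C\int_0^T\eta\,dT'.
\]
Subtracting (\ref{main}) and using Taylor's formula, we get $|\A(T)h|\le C(W+\eta^2)$, where $\tilde\Gamma-\Gamma=2\Gamma^{1/2}h\Gamma^{1/2}$. Therefore $\lambda\eta\le C(W+\eta^2)$. For small $c_0$ the last term is at most $\lambda\eta/2$, which proves (\ref{basic}).

Put $\delta=\epsilon^{1/k}$. We may assume that $\delta\le1$ and that the points of $\mathcal S\cup\{0\}$ are more than $4\delta$ apart. Let $[0,\bar T]$ be the largest interval on which $\eta\le c_0\delta$. Below, $C_1$ denotes constants that may depend on $k$ and $R$.

On the part of $[0,\bar T]$ where $\lambda\ge\delta$, (\ref{basic}) gives
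\[
\eta\le C_0W/\delta,\qquad \dot W\le C_0W/\lambda .
\]
The integral of $1/\lambda$ over this part is at most $2\ell\ln(T_*/\delta)$. So $W$ grows there by a total factor of at most $(T_*/\delta)^{2\ell C_0}$.

Next let $T\le\bar T$ lie within $\delta$ of some $T_i\in\mathcal S$. On $[T_i-2\delta,T_i+\delta]\cap[0,T_*]$ the function $\tilde\Gamma-\Gamma$ differs from a Taylor polynomial of degree $k-1$ by at most $C_1\delta^k=C_1\epsilon$. All norms on polynomials of this degree are equivalent. After rescaling the interval by $\delta$, this gives
\[
\eta(T)\le C_1\Bigl(\sup_{[T_i-2\delta,\,T_i-\delta]}\eta+\epsilon\Bigr)\le C_1W(T_i-\delta)/\delta .
\]
Thus $W$ grows by at most a factor $C_1$ across each of these $\ell$ short intervals.

Combining the two estimates, we have
\begin{equation}\label{holder}
\eta\le C_1\epsilon^{1-\beta/k}\quad\text{on }[0,\bar T],\qquad \beta=2\ell C_0+1 .
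\end{equation}
The number $\beta$ does not depend on $k$. If $k>\beta+1$ and $\epsilon$ is small, the right side is less than $c_0\delta$. By continuity, $\bar T=T_*$.

Finally, the standard interpolation inequality $\|f\|_{C^2}\le C_1\|f\|_{C^0}^{1-2/k}\|f\|_{C^k}^{2/k}$ turns (\ref{holder}) into a $C^2$ bound with exponent $(1-\beta/k)(1-2/k)$. This exceeds $\theta$ for large $k$.
\end{proof}

\begin{proof}[Proof of (a)]
Restrict both histories to their common interval, on which Lemma \ref{l3} still holds. Apply (b) with $R=\|\tilde\Gamma\|_{C^k}$ and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $T'$ be a non-singular time, and suppose that $n_6$ is the omitted direction. On a short interval $[T'-\delta,T']$ the curve $\Gamma$ stays in a region where $\Psi$ is a diffeomorphism. Take a non-zero smooth function $\psi$ supported inside this interval. Starting from $\tilde J_j=J_j$ at $T'-\delta$, solve (\ref{ode}) with $r_6$ replaced by $r_6+\zeta\psi(T)$.

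For $\zeta=0$ the solution is $\Gamma$. For small $\zeta\ne0$ it exists up to $T'$, joins $\Gamma$ smoothly and is $C^2$-close to it. It is therefore a history with $q>-3/2$. It differs from $\Gamma$, since otherwise $\tilde J_6=J_6$ and $\zeta\psi=0$. For $j\le5$ it satisfies $\Psi_{n_j}(\tilde\Gamma)=\tilde r_j$, which says that these five diagrams are unchanged.
\end{proof}

\begin{proof}[Proof of (d)]
We may take $k\ge2$. Let $\A(T_i)h_0=0$ with $h_0\neq0$, let $\psi$ be a smooth bump supported in $(-1,1)$ with $\psi(0)=1$, and put
\[
\tilde\Gamma=\Gamma+2\delta^k\,\psi\Bigl(\frac{T-T_i}{\delta}\Bigr)\,\Gamma^{1/2}h_0\Gamma^{1/2}.
\]
For small $\delta$ these are histories with bounded $C^k$ norms, and $\eta(T_i)$ is of order $\delta^k$. On the support of the bump $\A(T)h_0=O(\delta)$. Hence $\Psi(\tilde\Gamma)-\Psi(\Gamma)$ and $\tilde r_j-r_j$ are both $O(\delta^{k+1})$. They vanish before $T_i-\delta$, and afterwards $r_j$ is bounded below. So $\epsilon=O(\delta^{k+1})$, and no exponent above $k/(k+1)$ is possible.
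\end{proof}

For an isotropic reference model the good directions can be named.

\begin{corollary}
Let $\Gamma$ be a flat FLRW history with $q>-3/2$. The Theorem holds for any six directions that do not lie on a quadric cone, such as three orthogonal axes and the three bisectors between pairs of them. Under the hypotheses of (b), the second history has $\tilde\Omega_\sigma=O(\epsilon^{2\theta})$ on the whole interval as $\epsilon\to0$, whatever its anisotropic stress.
\end{corollary}
\begin{proof}
Here $d=n$, $\kappa$ depends only on $T$, and $\Phi$ is the quadratic form of the matrix $\kappa h+(\tr h)I$. The six directions determine a quadratic form. The map $h\mapsto\kappa h+(\tr h)I$ has eigenvalues $\kappa$ and $\kappa+3=\mu/H>0$, and the zeros of $\kappa$ are simple by Lemma \ref{l2}. So the conclusion of Lemma \ref{l3} holds. The last statement follows because $\tilde\Omega_\sigma$ is quadratic in the shear.
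\end{proof}

\section{Some physical parameters of the model}
\subsection{Density parameters and Hubble's constant}
By (\ref{kin}), $H$, $\Omega_\sigma$ and $q$ are smooth functions of $\Gamma$, $\dot\Gamma$ and $\ddot\Gamma$. The six diagrams therefore fix them at every $T\le T_*$, with errors $O(\epsilon^\theta)$. If Einstein's equations hold, the same is true of the total density, pressure and anisotropic stress. For dust and a cosmological constant,
\begin{equation}\label{Om}
\Omega_m=\tfrac23(1+q)-2\Omega_\sigma,\qquad \Omega_\Lambda=1-\Omega_m-\Omega_\sigma .
\end{equation}
No value of $\Omega_\sigma$ has to be assumed. Since $\Gamma$ is recovered without the field equations, the dust model can also be tested: the recovered $H^2\Omega_\Lambda$ and $a^3(\Theta-HI)$ must be constant.

\subsection{Luminosity distance for dust and $\Lambda$}
In this subsection $H_0=1$. The Heckmann--Sch\"ucking solution is [7,12]
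\begin{equation}
\Gamma=a^{-2}e^{2s\tau},\qquad \tau=\int_0^T\frac{dT'}{a^3},\qquad \Sigma\equiv\tr s^2=6(\Omega_\sigma)_0,
\end{equation}
where the constant trace-free matrix $s$ is the present shear. We use $u=-\ln a$ as the variable, with a prime for $d/du$, and define
\[
\chi=\int_0^T\frac{dT'}{a},\qquad L=\ln\chi,\qquad \tau_k=\frac1\chi\int_0^\chi\tau^k\,d\chi,\qquad v=\tau_2-\tau_1^2,
\]
\[
x=n^{\sf T}sn,\qquad y=n^{\sf T}s^2n,\qquad w=y-x^2 .
\]
Let $Z=\ln(1+z)$. Formula (\ref{stiff}) is $\ln D_{\rm st}=Z+L(Z)$. The true redshift satisfies
\begin{equation}\label{phi}
Z=u+\varphi,\qquad \varphi=\tfrac12\ln(n^{\sf T}e^{2s\tau}n)=x\tau+w\tau^2+O(s^3).
\end{equation}
For a positive symmetric matrix $B$ we have $\det(B|_{n^\perp})=\det B\;n^{\sf T}B^{-1}n$. So (\ref{J}) shows that $N$ is $\omega^{-3}\det\Gamma$ times the adjugate of $g|_{n^\perp}$. The adjugate of a $2\times2$ matrix is linear and preserves the determinant. Therefore
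\[
\det J=\det\Delta\;n^{\sf T}\Delta^{-1}n,\qquad \Delta=\int_0^\chi e^{-2s\tau-3\varphi}\,d\chi .
\]
If $s_i$ are the eigenvalues of $s$, those of $\Delta$ obey, up to $O(s^3)$,
\[
\ln(\Delta_i/\chi)=-(2s_i+3x)\tau_1-3w\tau_2+\tfrac12(2s_i+3x)^2v .
\]
To the same order,
\begin{align*}
\ln(\det\Delta/\chi^3)&=-9x\tau_1-9w\tau_2+\tfrac12(4\Sigma+27x^2)v,\\
\ln(\chi\,n^{\sf T}\Delta^{-1}n)&=5x\tau_1+3w\tau_2-\tfrac12(4y+21x^2)v+2w\tau_1^2 .
\end{align*}
Equation (\ref{DL}) now gives
\[
\ln D_L=Z+\tfrac32\varphi+L(u)-2x\tau_1+w(\tau_1^2-3\tau_2)+(\Sigma-y+\tfrac32x^2)v+O(s^3).
\]
It remains to express $u$ through $Z$. From (\ref{phi}), $Z-u=x\tau+w\tau^2-x^2\tau\tau'+O(s^3)$, with the right side evaluated at $Z$. Using $\tau_1'=L'(\tau-\tau_1)$, we obtain
\begin{equation}\label{second}
\ln\frac{D_L(z,n)}{D_{\rm st}(z)}=xQ+x^2U+wV+\bigl(\Sigma-y+\tfrac32x^2\bigr)v+O\bigl((\Omega_\sigma)_0^{3/2}\bigr),
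\end{equation}
where all functions are now taken at $u=Z$, and
\begin{align*}
Q&=(\tfrac32-L')\tau-2\tau_1,\\
U&=-(\tfrac32-L')\tau\tau'+\tfrac12L''\tau^2+2L'\tau(\tau-\tau_1),\\
V&=(\tfrac32-L')\tau^2+\tau_1^2-3\tau_2 .
\end{align*}
The remainder is uniform on bounded ranges of $z$. The term $xQ$ is the first-order result of ref.\ [12].

Over the sky, $\langle x\rangle=0$, $\langle x^2\rangle=2\Sigma/15$ and $\langle y\rangle=\Sigma/3$. The mean of (\ref{second}) is thus
\begin{equation}\label{mean}
\Bigl\langle\ln\frac{D_L}{D_{\rm st}}\Bigr\rangle=\frac25(\Omega_\sigma)_0P(z)+O\bigl((\Omega_\sigma)_0^{3/2}\bigr),
\end{equation}
\[
P=(\tfrac32-L')(3\tau^2-2\tau\tau')+L''\tau^2+4L'\tau(\tau-\tau_1)+4\tau_2-10\tau_1^2 .
\]
To this accuracy the coefficients may be evaluated in flat $\Lambda$-CDM. Put $E^2=(\Omega_m)_0(1+z)^3+1-(\Omega_m)_0$, $\chi=\int_0^zdz'/E$ and $b=2/(3(\Omega_m)_0)$. Then
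\[
\tau=b(E-1),\quad \tau'=\frac{(1+z)^3}{E},\quad L'=\frac{1+z}{E\chi},\quad L''=-L'\bigl(q(z)+L'\bigr),\quad \tau_1=b\Bigl(\frac z\chi-1\Bigr),
\]
\[
\tau_2=\frac{b^2}{\chi}\Bigl[\tfrac25\bigl((1+z)E-1\bigr)-2z+\tfrac15\bigl(8-3(\Omega_m)_0\bigr)\chi\Bigr].
\]
No integral is needed beyond the usual $\chi$.

\subsection{Deceleration parameter $q$}
At small redshift $\tau=u+\frac12(2-q_0)u^2+\dots$ and $\chi=u-\frac12q_0u^2+\dots$. Hence $Q=-1+O(z)$ and $P=1-3q_0z+O(z^2)$. If the sky-averaged diagram is read as an FLRW diagram, (\ref{mean}) shows that the apparent parameters are, to first order in $(\Omega_\sigma)_0$,
\begin{equation}
H_{\rm app}=H_0\bigl(1-\tfrac25(\Omega_\sigma)_0\bigr),\qquad q_{\rm app}=\tfrac32(\Omega_m)_0-1+\bigl(3+\tfrac{12}5q_0\bigr)(\Omega_\sigma)_0 .
\end{equation}
Formula (\ref{stiff}) has the coefficient $3$ in place of $3+\frac{12}{5}q_0$. For $q_0=-0.56$ the correct coefficient is $1.66$. Thus (\ref{stiff}) overstates the effect of shear on $q_{\rm app}$ by a factor of about $1.8$, even with perfect sky coverage.

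\section{Results and Discussion}
We have obtained an exact anisotropic counterpart of the inversion (\ref{flrw}). The following table compares it with the fit of ref.\ [6].
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & Ref.\ [6] & Present work\\
\hline
Distance & isotropic formula (\ref{stiff}) & exact formula (\ref{DL})\\
Matter & dust and $\Lambda$ & arbitrary, with $q>-3/2$\\
Shear & fixed in advance & determined at every observed time\\
Unknowns & one number & the six functions $g_{ij}(T)$\\
Data & one diagram & six diagrams; five do not suffice\\
Error & not estimated & $O(\epsilon^\theta)$ for any $\theta<1$\\
Coefficient of $(\Omega_\sigma)_0$ in $q_{\rm app}$ & $3$ & $3+12q_0/5$\\
\hline
\end{tabular}
\end{center}
In the model of ref.\ [6] the eigenvalues of $s$ are $0$ and $\pm\sqrt{3(\Omega_\sigma)_0}\,H_0=\pm0.0245H_0$. By (\ref{second}), its nearby supernovae would depart from (\ref{stiff}) by up to $0.05$ mag, depending on direction. Equation (\ref{mean}) shows that averaging removes this term but leaves an error of the same order as the shear term in (\ref{stiff}).

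The Theorem concerns an exactly homogeneous universe and diagrams that extend down to $z=0$. Its constants depend on the history and on the directions, and we have not evaluated them. We have made no fit to data and claim no new numerical limit on $(\Omega_\sigma)_0$. Within this setting, two different smooth shear histories cannot produce the same supernova data on any patch of sky, although part (d) shows that precision is necessarily lost near the singular redshifts.

\end{document}
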